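\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\gc}{\mathfrak c}
\newcommand{\PR}{\operatorname{PR}}
\newcommand{\Hom}{\operatorname{Hom}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Distinguishing torsion-free abelian groups\\ by their partition regular systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barber, Hindman, Leader and Strauss showed that distinct subrings of $\Q$ have different partition regular systems of linear equations. They asked what happens for subgroups of $\Q$, and for groups lying between $\Q$ and $\R$.

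Let $G$ and $H$ be torsion-free abelian groups with $G$ countable. We prove that every system that is partition regular over $H$ is partition regular over $G$ if and only if $H$ has a finite chain of subgroups whose factors embed in $G$. In particular, a subgroup of $\Q$ is determined up to isomorphism by its partition regular systems, and some system is partition regular over the rationals with squarefree denominators but not over $\Z$. The criterion also holds for uncountable $G$ when $H$ has finite rank, but it fails for some pairs of uncountable subgroups of $\R$.
\end{abstract}

\section{Introduction}

Take a finite or countable system of equations, each of the form
\[
a_1x_1+a_2x_2+\cdots+a_vx_v=0
\]
with integer coefficients, and let $G$ be a torsion-free abelian group, such as a subgroup of $\R$. The system is \emph{partition regular over $G$} if every finite colouring of $G\setminus\{0\}$ admits a monochromatic solution. Write $\PR(G)$ for the set of all such systems, the variables being drawn from a fixed countable set. How much does $\PR(G)$ tell us about $G$?

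Finite systems tell us nothing, since Rado's columns condition \cite{R} decides their partition regularity over every nonzero $G$. Infinite systems behave differently. Hindman, Leader and Strauss \cite{HLS} showed that
\begin{equation}\label{chain}
x_n-x_{n+1}=y_n\qquad(n=0,1,2,\ldots)
\end{equation}
is partition regular over $\R$ but not over $\Q$, and Barber, Hindman and Leader \cite{BHL} found a system separating $\Q$ from $\Z$. Barber, Hindman, Leader and Strauss \cite{BHLS} then proved that $\PR(R)\not\subseteq\PR(S)$ whenever $R$ and $S$ are subrings of $\Q$ with $R\not\subseteq S$.

The method of \cite{BHLS} needs a prime by which one group is divisible and the other is not. Its authors asked whether $\PR(H)\not\subseteq\PR(G)$ for all subgroups $G$ and $H$ of $\Q$ such that $H$ does not embed in $G$ \cite[Question~4.8]{BHLS}. They singled out the case where $G=\Z$ and $H$ consists of the rationals with squarefree denominators \cite[Question~4.9]{BHLS}, and they also raised the problem of groups between $\Q$ and $\R$. We know of no subsequent progress on these questions.

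We answer both numbered questions in the affirmative, as part of a theorem that covers all countable subgroups of $\R$. Throughout, $G$ and $H$ denote nonzero torsion-free abelian groups, and the \emph{rank} of $G$ is the dimension of $\Q\otimes G$.

\begin{definition}
We write $H\preceq G$ if there is a finite chain of subgroups $\{0\}=H_0\leq H_1\leq\cdots\leq H_k=H$ in which each $H_i/H_{i-1}$ is isomorphic to a subgroup of $G$.
\end{definition}

\begin{theorem}\label{main}
Suppose that $G$ is countable or that $H$ has finite rank. Then $\PR(H)\subseteq\PR(G)$ if and only if $H\preceq G$.
\end{theorem}

The work lies in producing a separating system when $H\not\preceq G$. One system has to cope with every colouring of $H$, although the monochromatic set that obstructs a map to $G$ varies with the colouring. Our system lists finite approximations to a large family of possible obstructions, and demands that at each stage at least one of them be realised. A suitable colouring of $G$ confines the relevant values to finite sets. Passing to a limit then gives a homomorphism that cannot exist.

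Section~\ref{tools} collects the results that we quote, and Section~\ref{general} proves Theorem~\ref{main}. In Section~\ref{applications} we deduce the results for subgroups of $\Q$, and show that \eqref{chain} is partition regular over precisely the groups of infinite rank. We also show that Theorem~\ref{main} does not extend to all pairs of subgroups of $\R$ (Theorem~\ref{sharp}).

\section{Analytic sets, central sets and other tools}\label{tools}

We write $\N=\{1,2,\ldots\}$. Countable sets are given the discrete topology, and products the product topology. A subset of a Polish space $X$ is \emph{analytic} if it is the projection of a Borel subset of $X\times Y$ for some Polish space $Y$. The following facts are in \cite[Sections 14 and 28]{K}; part (c) is Novikov's separation theorem.

\begin{lemma}\label{analytic}
Let $X$ be a Polish space.
\begin{enumerate}[\rm (a)]
\item A countable union of analytic subsets of $X$ is analytic.
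\item Every analytic subset of $X$ is the projection of a closed subset of $X\times\N^\N$.
\item If $E_1,\ldots,E_r\subseteq X$ are analytic and have empty intersection, then there are Borel sets $B_i\supseteq E_i$ with empty intersection.
\end{enumerate}
\end{lemma}

A subset of $H$ is \emph{central} if it belongs to a minimal idempotent of the Stone--\v Cech compactification $\beta H$; see \cite{HS}. Every finite partition of $H$ has a central cell. Central sets are needed only for Theorem~\ref{finiterank} and the example in Section~\ref{applications}. We write $nC$ for the $n$-fold sumset of $C$, and $m\cdot H=\{mh:h\in H\}$.

\begin{lemma}\label{central}
Let $H$ have finite rank and let $C\subseteq H$ be central.
\begin{enumerate}[\rm (a)]
\item $C\setminus\{0\}$ is central, and $C$ meets $m\cdot H$ for every $m\in\N$.
\item There are $m,n_0\in\N$ such that $m\cdot H\subseteq C-nC$ for all $n\geq n_0$.
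\item $0\in C-nC$ for every $n\in\N$.
\item For every $k$ there are $z$ and $d$ with $d,z,z+d,\ldots,z+kd\in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Minimal idempotents are non-principal \cite[Lemma~2.1]{BHLS}. Each $m\cdot H$ has finite index, so belongs to every idempotent. This gives (a), and supplies the hypothesis under which (b) is proved in \cite[Lemma~3.7]{BHLS2}. Part (c) holds because $C$ contains all the finite sums of some sequence, and (d) is a case of \cite[Theorem~15.5]{HS}.
\end{proof}

We also use three classical results.
\begin{itemize}
\item \emph{Brauer's theorem} \cite{Br}. Given $r$ and $k$, there is an $N$ such that every $r$-colouring of $\{1,\ldots,N\}$ has a monochromatic subset of the form $\{b,a,a+b,\ldots,a+kb\}$.
\item \emph{Neumann's lemma} \cite{N}. If a group is the union of finitely many subgroups, then one of them has finite index.
\item \emph{The Baumgartner--Hajnal theorem} \cite{BH}. For each countable ordinal $\alpha$, every finite colouring of the pairs from $\omega_1$ has a homogeneous set of order type $\alpha$.
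\end{itemize}

\section{General results}\label{general}

We begin by restating the relation $H\preceq G$ in terms of colourings.

\begin{definition}
A set $A\subseteq H\setminus\{0\}$ is \emph{light} (for $G$) if some homomorphism $\langle A\rangle\to G$ vanishes at no point of $A$.
\end{definition}

Equivalently, some function $A\to G\setminus\{0\}$ respects every integer linear relation among the elements of $A$. The empty set is light, as is any subset of a light set.

\begin{lemma}\label{light}
We have $H\preceq G$ if and only if $H\setminus\{0\}$ is a finite union of light sets. In this case $\PR(H)\subseteq\PR(G)$.
\end{lemma}

\begin{proof}
Given a chain witnessing $H\preceq G$, the sets $H_i\setminus H_{i-1}$ are light.

Conversely, let $H\setminus\{0\}=A_1\cup\cdots\cup A_r$, where $\varphi_i:\langle A_i\rangle\to G$ shows that $A_i$ is light. We use induction on $r$, allowing the trivial case $r=0$, $H=\{0\}$. By Neumann's lemma we may assume that $\langle A_r\rangle$ has finite index $m$. Then $h\mapsto\varphi_r(mh)$ is a homomorphism $H\to G$. Its kernel $K$ misses $A_r$, since $G$ is torsion-free. So $K\setminus\{0\}$ is a union of $r-1$ light sets and $K\preceq G$. As $H/K$ embeds in $G$, we have $H\preceq G$.

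Finally, given a finite colouring $c$ of $G\setminus\{0\}$, colour $h\in H\setminus\{0\}$ by $(i,c(\varphi_i(h)))$, where $i$ is least with $h\in A_i$. Any monochromatic solution of a system in $H$ is carried by one of the $\varphi_i$ to a monochromatic solution in $G$.
\end{proof}

Next comes the colouring that we shall use on $G$. It is a variant of colourings due to Hindman, Leader and Strauss \cite[Section~2]{HLS2}, who used the same three ingredients to prevent monochromatic infinite sumsets.

\begin{lemma}\label{colouring}
There is a finite colouring of $G\setminus\{0\}$ such that the following hold for every $z\in G\setminus\{0\}$.
\begin{enumerate}[\rm (a)]
\item There is a $K(z)\in\N$ such that, if $d\neq0$ and $z+d,z+2d,\ldots,z+kd$ lie in one colour class, then $k\leq K(z)$.
\item If $G$ is countable, then the set $D(z)$ of those $d\in G$ for which $z+d$ and $z+2d$ lie in one colour class is finite.
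\end{enumerate}
\end{lemma}

\begin{proof}
Embed $G$ in $V=\bigoplus_{i\in I}\Q$. If $G$ is countable, take $I=\N$ and $I_n=\{1,\ldots,n\}$; otherwise let $I_n=I$ for all $n$. Put $V_0=\{0\}$ and
\[
V_n=\frac1{n!}\bigoplus_{i\in I_n}\Z[1/2]\qquad(n\in\N).
\]
These form an increasing chain of $\Z[1/2]$-modules with union $V$. Doubling permutes the nonzero elements of $V_n/V_{n-1}$ without fixed points, so these elements have a $3$-colouring $\nu_n$ with $\nu_n(u)\neq\nu_n(2u)$ for all $u$.

For $x\neq0$, let $v(x)$ be the least $2$-adic valuation of a coordinate of $x$, and let $\|x\|$ be the greatest absolute value of a coordinate. Colour $x\in V_n\setminus V_{n-1}$ by the triple
\[
\big(\nu_n(x+V_{n-1}),\quad v(x)\bmod2,\quad\lfloor2\log_2\|x\|\rfloor\bmod4\big).
\]
Fix $n$ with $z\in V_n$, and let $d\neq0$. In each of the following cases $z+d$ and $z+2d$ have different colours.
\begin{itemize}
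\item $d\in V_l\setminus V_{l-1}$ with $l>n$. Then $z+d$ and $z+2d$ represent nonzero elements $u$ and $2u$ of $V_l/V_{l-1}$.
\item $v(d)\leq v(z)-2$. Then $v(z+d)=v(d)$ and $v(z+2d)=v(d)+1$.
\item $\|d\|\geq5\|z\|$. Then $\|z+2d\|/\|z+d\|$ lies in $[3/2,11/4]\subseteq(2^{1/2},2^{3/2})$, so the integer parts in the third entry differ by $1$, $2$ or $3$.
\end{itemize}
Hence there is an $M\in\N$, depending only on $z$, such that every $d\in D(z)$ lies in $\frac1M\bigoplus_{i\in I_n}\Z$ and satisfies $\|d\|\leq M$. This proves (b).

In (a), let $k\geq2$ and $j=\lfloor k/2\rfloor$. Both $d$ and $jd$ lie in $D(z)$, so $j/M\leq\|jd\|\leq M$. Thus $K(z)=2M^2+1$ will do.
\end{proof}

If $H\not\preceq G$, then every finite colouring of $H\setminus\{0\}$ has a class that is not light. For countable groups, we now show that such classes can always be found in a family described by a closed set.

\begin{lemma}\label{family}
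Let $G$ and $H$ be countable with $H\not\preceq G$. There are a sequence $\langle h_n\rangle_{n=1}^\infty$ in $H\setminus\{0\}$ and a closed set $F\subseteq\N^\N$ such that the sets $A_\beta=\{h_{\beta_1},h_{\beta_2},\ldots\}$, for $\beta\in F$, have the following properties.
\begin{enumerate}[\rm (a)]
\item No $A_\beta$ is light.
\item In every finite colouring of $H\setminus\{0\}$, some $A_\beta$ is monochromatic.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X=H\setminus\{0\}$, and let $\Omega_r=\{1,\ldots,r\}^X$ be the space of $r$-colourings. For $i\leq r$, let $E_{r,i}$ be the set of $c\in\Omega_r$ for which $c^{-1}(i)$ is light. This is the projection of the set of pairs $(c,f)\in\Omega_r\times(G\setminus\{0\})^X$ such that $f$ respects every integer linear relation among elements of $c^{-1}(i)$. That set is closed, since each relation involves only finitely many coordinates. So $E_{r,i}$ is analytic.

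By Lemma~\ref{light}, $\bigcap_{i=1}^rE_{r,i}=\emptyset$. Pick by Lemma~\ref{analytic}(c) Borel sets $B_{r,i}\supseteq E_{r,i}$ with $\bigcap_{i=1}^rB_{r,i}=\emptyset$. Let $\mathcal A\subseteq X^\N$ consist of the sequences whose range is $c^{-1}(i)$ for some $r$, some $i\leq r$ and some $c\in\Omega_r\setminus B_{r,i}$. For fixed $r$ and $i$ this is a Borel condition on the sequence and $c$ jointly, so $\mathcal A$ is analytic.

No member of $\mathcal A$ has light range. On the other hand, each $c\in\Omega_r$ lies outside some $B_{r,i}$. Then $c^{-1}(i)$ is not light, hence is nonempty, and so is the range of a member of $\mathcal A$.

By Lemma~\ref{analytic}(b), $\mathcal A$ is the projection of a closed subset of $X^\N\times\N^\N=(X\times\N)^\N$. Fix a bijection $n\mapsto(h_n,k_n)$ from $\N$ to $X\times\N$, and let $F$ be the corresponding closed subset of $\N^\N$. The sets $A_\beta$ are exactly the ranges of the members of $\mathcal A$.
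\end{proof}

Fix $\langle h_n\rangle_{n=1}^\infty$ and $F$ as in Lemma~\ref{family}.

\begin{lemma}\label{dilate}
Every finite colouring of $H\setminus\{0\}$ has a class $C$ with the following properties.
\begin{enumerate}[\rm (a)]
\item For every $k$ there are $z$ and $d$ with $d,z,z+d,\ldots,z+kd\in C$.
\item There are $\beta\in F$ and $a,b\in\N$ such that $bh$, $ah$, $(a+b)h$ and $(a+2b)h$ lie in $C$ for every $h\in A_\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c$ be an $r$-colouring. Given $k\geq2$, take $N$ as in Brauer's theorem, and apply Lemma~\ref{family}(b) to the colouring $h\mapsto(c(h),c(2h),\ldots,c(Nh))$. We obtain $\beta\in F$ for which the colouring $m\mapsto c(mh)$ of $\{1,\ldots,N\}$ is the same for all $h\in A_\beta$. So there are $a,b\in\N$ and a class $C_k$ of $c$ containing
\[
bh,\ ah,\ (a+b)h,\ \ldots,\ (a+kb)h
\]
for every $h\in A_\beta$. Let $C$ be a class that equals $C_k$ for infinitely many $k$.
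\end{proof}

We can now describe the main system. For $\beta\in F$ and $N\in\N$, let
\[
\beta[N]=\big(\min\{\beta_1,N\},\ldots,\min\{\beta_N,N\}\big),\qquad S_N=\{\beta[N]:\beta\in F\}.
\]
Each $S_N$ is finite and nonempty. For $s\in S_N$, let $I(s)=\{i\leq N:s_i<N\}$; these are the positions at which $s$ is known not to have been truncated.

Take variables $y_i$ and $z_i$ for $i\in\N$. For each $N$ and each $s\in S_N$, take variables $x_{s,i}$ for $i\in I(s)$ and $w_{s,i}$ for $i\leq N$. We use the abbreviations
\[
u_{s,i}=x_{s,i}-y_i\quad(i\in I(s)),\qquad v_{s,i}=w_{s,i}-z_i\quad(i\leq N),
\]
and let $T_s$ be the set of all these expressions for the given $s$. They are not variables, so they are allowed to vanish. The symbol $\square$ stands for a new variable, a different one in each equation.

\medskip\noindent
{\bf System $(*)$}: for every $N\in\N$ and every $s\in S_N$,
\begin{align}
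\sum_{i\in I(s)}\lambda_iu_{s,i}&=0&&\text{for all integers $\lambda_i$ with }\sum_{i\in I(s)}\lambda_ih_{s_i}=0,\label{rel}\\
y_i+2u_{s,i}&=\square&&\text{for }i\in I(s),\label{fin}\\
z_i+jv_{s,i}&=\square&&\text{for $i\leq N$ and }2\leq j\leq s_i;\label{ap}
\end{align}
and, for every $N\in\N$,
\begin{equation}\label{or}
\sum_{s\in S_N}t_s=\square\qquad\text{for every choice of }(t_s)\in\prod_{s\in S_N}T_s.
\end{equation}

\begin{theorem}\label{countable}
If $G$ and $H$ are countable and $H\not\preceq G$, then System $(*)$ is partition regular over $H$ but not over $G$.
\end{theorem}

\begin{proof}
Given a finite colouring of $H\setminus\{0\}$, take $C$, $\beta$, $a$ and $b$ as in Lemma~\ref{dilate}. For each $i$, let $y_i=ah_{\beta_i}$ and choose $z_i$ and $d_i$ with
\[
d_i,\ z_i,\ z_i+d_i,\ \ldots,\ z_i+\beta_id_i\in C.
\]
For $s\in S_N$, define $x_{s,i}$ and $w_{s,i}$ by requiring that
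\[
u_{s,i}=bh_{\beta_i}\ \text{ and }\ v_{s,i}=d_i\quad\text{if }s=\beta[N],
\]
and that $u_{s,i}=0$ and $v_{s,i}=0$ for all other $s$.

If $s=\beta[N]$, then $s_i\leq\beta_i$ for all $i\leq N$, with equality for $i\in I(s)$. It follows that \eqref{rel} holds, and that the $y_i$, $z_i$, $x_{s,i}$, $w_{s,i}$ and the left sides of \eqref{fin} and \eqref{ap} all lie in $C$. Each sum in \eqref{or} has exactly one nonzero term, which is some $bh_{\beta_i}$ or $d_i$ and so lies in $C$. Thus System $(*)$ has a solution in $C$.

Now colour $G\setminus\{0\}$ as in Lemma~\ref{colouring}, and suppose that there is a monochromatic solution. For each $N$ there is an $s(N)\in S_N$ such that every member of $T_{s(N)}$ takes a nonzero value. Otherwise we could pick a vanishing $t_s$ for every $s\in S_N$, and \eqref{or} would make a variable equal to $0$.

Fix $i$ and let $N\geq i$. The elements $z_i+jv_{s(N),i}$, for $1\leq j\leq s(N)_i$, are values of variables: the first is $w_{s(N),i}$, and the rest occur in \eqref{ap}. Since $v_{s(N),i}\neq0$, Lemma~\ref{colouring}(a) gives $s(N)_i\leq K(z_i)$. In particular $i\in I(s(N))$ for all large $N$. For such $N$, both $y_i+u_{s(N),i}=x_{s(N),i}$ and, by \eqref{fin}, $y_i+2u_{s(N),i}$ are values of variables. So
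\[
\big(s(N)_i,\ u_{s(N),i}\big)\in\{1,\ldots,K(z_i)\}\times\big(D(y_i)\setminus\{0\}\big).
\]
The set on the right is finite and does not depend on $N$. By diagonalising, we find an infinite set $L\subseteq\N$ along which, for each $i$, this pair is eventually constant. Call its eventual value $(\beta_i,g_i)$, and note that $g_i\neq0$.

Given $n$, choose $N\in L$ so large that, for all $i\leq n$, we have $i\in I(s(N))$, $s(N)_i=\beta_i$ and $u_{s(N),i}=g_i$. Write $s(N)=\gamma[N]$ with $\gamma\in F$. Then $\gamma_i=\beta_i$ for $i\leq n$. Since $n$ is arbitrary and $F$ is closed, $\beta\in F$. Moreover, \eqref{rel} shows that
\[
\sum_{i=1}^n\lambda_ih_{\beta_i}=0\quad\text{implies}\quad\sum_{i=1}^n\lambda_ig_i=0.
\]
So there is a homomorphism $\langle A_\beta\rangle\to G$ taking each $h_{\beta_i}$ to $g_i$. Thus $A_\beta$ is light, contrary to Lemma~\ref{family}(a).
\end{proof}

A single system deals with all uncountable $H$. The use of the Baumgartner--Hajnal theorem here follows \cite{HLS} and \cite[Theorem~4.7]{BHLS}. Powers of $\omega$ denote ordinal exponentiation.

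\begin{theorem}\label{uncountable}
The system
\[
x_{\sigma,\tau}+x_{\tau,\rho}=x_{\sigma,\rho}\qquad(\sigma<\tau<\rho\leq\omega^\omega)
\]
is partition regular over $G$ if and only if $G$ is uncountable.
\end{theorem}

\begin{proof}
If $G$ is uncountable, choose distinct $e_\xi\in G$ for $\xi<\omega_1$, and give each pair $\xi<\eta$ the colour of $e_\eta-e_\xi$. A homogeneous set of order type $\omega^\omega+1$ yields a monochromatic solution.

If $G$ is countable, embed it in $\bigoplus_{i\in\N}\Q$. By \cite{HLS}, there is a finite colouring $c$ of $\Q\setminus\{0\}$ with no monochromatic solution of \eqref{chain}. We may assume that numbers of opposite sign have different colours. For $x\in G\setminus\{0\}$, let $\ell(x)$ be the position of its last nonzero coordinate, and give $x$ the colour of that coordinate.

Suppose that there is a monochromatic solution, and write $\ell(\sigma,\tau)$ for $\ell(x_{\sigma,\tau})$. The last nonzero coordinates all have the same sign, so
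\[
\ell(\sigma,\rho)=\max\{\ell(\sigma,\tau),\ell(\tau,\rho)\}\qquad(\sigma<\tau<\rho).
\]
We claim that $\ell(\sigma,\sigma+\omega^k)>k$ for all $\sigma<\omega^\omega$ and $k\geq0$. This is trivial for $k=0$. Assume it for $k$, and suppose that $\ell(\sigma,\rho)\leq k+1$, where $\rho=\sigma+\omega^{k+1}$. With $\sigma_n=\sigma+\omega^k\cdot n$, we have
\[
k+1\leq\ell(\sigma_n,\sigma_{n+1})\leq\ell(\sigma_n,\rho)\leq\ell(\sigma,\rho)\leq k+1.
\]
So taking coordinate $k+1$ in the equations $x_{\sigma_n,\rho}-x_{\sigma_{n+1},\rho}=x_{\sigma_n,\sigma_{n+1}}$ gives a solution of \eqref{chain} on which $c$ is constant. This contradiction proves the claim. But now $\ell(0,\omega^\omega)\geq\ell(0,\omega^k)>k$ for every $k$, which is impossible.
\end{proof}

When $H$ has finite rank there is a more explicit system, which works whatever the size of $G$. It uses the idea, from \cite{BHL,BHLS2,BHLS}, that a long sum of variables can take any value in a subgroup $m\cdot H$. List $H$ without repetition as $h_1,h_2,\ldots$. For $n,k\in\N$ and $i\leq n$, let $u_{n,i,k}$ abbreviate an expression $x_0-x_1-\cdots-x_n$, with a separate set of $n+1$ variables for each triple $(n,i,k)$. Take further variables $z,y_1,y_2,\ldots$.

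\medskip\noindent
{\bf System $(**)$}: for every $n\in\N$,
\begin{align*}
u_{n,i,k}+u_{n,i,k'}&=u_{n,i,k''}&&\text{whenever $i\leq n$ and }h_k+h_{k'}=h_{k''},\\
z+j\Big(y_n-\sum_{i=1}^nu_{n,i,i}\Big)&=\square&&\text{for }1\leq j\leq n.
\end{align*}

\begin{theorem}\label{finiterank}
Let $H$ have finite rank. Then System $(**)$ has a solution in every central subset of $H$, and so is partition regular over $H$. If $\Hom(H,G)=0$, then it is not partition regular over $G$.
\end{theorem}

\begin{proof}
Let $C$ be central. By Lemma~\ref{central}(a) we may assume that $0\notin C$. Take $m$ and $n_0$ as in Lemma~\ref{central}(b), pick $t$ with $mh_t\in C$, and let $N=\max\{n_0,t\}$. Choose $z$ and $d$ with $d,z,z+d,\ldots,z+Nd\in C$.

For $n<N$, let $y_n=d$ and let every $u_{n,i,k}$ be $0$. For $n\geq N$, let $y_n=mh_t$, let $u_{n,t,k}=mh_k$, and let $u_{n,i,k}=0$ for $i\neq t$. By Lemma~\ref{central}(b) and (c), these values can be attained with all the underlying variables in $C$. The first family of equations holds. In the second, the left side is $z+jd$ if $n<N$ and is $z$ if $n\geq N$, so it lies in $C$.

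In any solution in $G$, each map $h_k\mapsto u_{n,i,k}$ is a homomorphism $H\to G$. If $\Hom(H,G)=0$, then a monochromatic solution therefore has $z+y_n,\ldots,z+ny_n$ in one colour class, with $y_n\neq0$, for every $n$. The colouring of Lemma~\ref{colouring} rules this out.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $H\preceq G$, apply Lemma~\ref{light}. So suppose that $H\not\preceq G$. If $G$ is countable, a separating system is given by Theorem~\ref{countable} or Theorem~\ref{uncountable}, according as $H$ is countable or not.

If $H$ has finite rank, let $H'$ be a subgroup of least rank with $H'\not\preceq G$. The kernel $K$ of a nonzero homomorphism $H'\to G$ would have smaller rank, giving $K\preceq G$ and hence $H'\preceq G$. So $\Hom(H',G)=0$. By Theorem~\ref{finiterank}, some system is partition regular over $H'$, and therefore over $H$, but not over $G$.
\end{proof}

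\section{Applications}\label{applications}

We first answer \cite[Question~4.8]{BHLS}.

\begin{corollary}\label{rankone}
Let $H$ be a subgroup of $\Q$. Then $\PR(H)\subseteq\PR(G)$ if and only if $H$ embeds in $G$. If $G$ is also a subgroup of $\Q$, then $\PR(H)=\PR(G)$ if and only if $H\cong G$.
\end{corollary}

\begin{proof}
The quotient of a subgroup of $\Q$ by a nonzero subgroup is a torsion group. So a chain witnessing $H\preceq G$ has only one nontrivial factor, and the first assertion follows from Theorem~\ref{main}.

If $G$ and $H$ are subgroups of $\Q$ that embed in each other, then there are $a,b\in\N$ with $ab\cdot G\subseteq a\cdot H\subseteq G$. Since $G/(ab\cdot G)$ is cyclic, $a\cdot H=d\cdot G$ for some $d\in\N$, and so $H\cong G$.
\end{proof}

For subrings $R$ and $S$ of $\Q$, the group $R$ embeds in $S$ only if $R\subseteq S$, so this contains the separation theorem of \cite{BHLS}. It also answers \cite[Question~4.9]{BHLS}, since the group $H$ of rationals with squarefree denominators is not cyclic.

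In that case the system can be made very simple. Let $p_1,p_2,\ldots$ be the primes, and for each $n\in\N$ take the equations
\begin{align*}
w_{n,j}-z&=j(w_{n,1}-z)&&(2\leq j\leq n),\\
y_n-(w_{n,1}-z)&=p_l(x_{n,l,0}-x_{n,l,1}-\cdots-x_{n,l,n})&&(l>n).
\end{align*}
Over $\Z$, the second line forces $w_{n,1}-z=y_n$, and Lemma~\ref{colouring}(a) shows that the system is not partition regular.

Over $H$, let $C$ be central and take $m$ and $n_0$ as in Lemma~\ref{central}(b). Pick $h\in H$ with $mh\in C$, and $N\geq n_0$ such that $h/p_l\in H$ for all $l>N$. Choose $z$ and $d$ with $d,z,z+d,\ldots,z+Nd\in C$. For $n<N$, let $y_n=d$ and $w_{n,j}=z+jd$, and make each long sum equal to $0$. For $n\geq N$, let $y_n=mh$ and $w_{n,j}=z$, and make the long sums equal to $mh/p_l$. This gives a solution in $C$.

Theorem~\ref{main} also identifies the groups that behave like the most familiar ones.

\begin{corollary}
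\begin{enumerate}[\rm (a)]
\item $\PR(H)=\PR(\Z)$ if and only if $H$ is finitely generated.
\item $\PR(H)=\PR(\Q)$ if and only if $H$ has finite rank and contains a copy of $\Q$.
\item $\PR(H)\subseteq\PR(\bigoplus_{\N}\Z)$ if and only if $H$ is countable and free.
\end{enumerate}
\end{corollary}

\begin{proof}
Subgroups and abelian extensions of free abelian groups are free. So $H\preceq\Z$ means that $H$ is finitely generated, and $H\preceq\bigoplus_\N\Z$ means that $H$ is countable and free. Also $H\preceq\Q$ means that $H$ has finite rank. Now apply Theorem~\ref{main}, using Corollary~\ref{rankone} for the reverse inclusions in (a) and (b).
\end{proof}

In particular, every group of infinite rank can be separated from $\Q$. In fact the original system \eqref{chain} does this; for uncountable subgroups of $\R$ this was shown in \cite[Theorem~4.7]{BHLS}. We use the Borsuk--Ulam theorem, which has previously been applied to find infinite symmetric monochromatic sets in $\Z^k$ (see Banakh and Protasov \cite{BP}).

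\begin{theorem}\label{borsuk}
The system \eqref{chain} is partition regular over $G$ if and only if $G$ has infinite rank.
\end{theorem}

\begin{proof}
If $G$ has finite rank then $G\preceq\Q$, and Lemma~\ref{light} shows that \eqref{chain} is not partition regular over $G$. For the converse, let $k=r+1$. It is enough to find a monochromatic solution, with nonzero entries, for any colouring $c:\Z^k\to\{1,\ldots,r\}$.

Define a continuous map $f:\R^k\to\R^r$ by
\[
f_i(\xi)=\sum_{z\in c^{-1}(i)}e^{-|\xi-z|},
\]
where $|\cdot|$ is the Euclidean norm. For each $t\in\N$, the Borsuk--Ulam theorem gives $\xi_t$ with $|\xi_t|=t$ and $f(\xi_t)=f(-\xi_t)$. Choose $a_t\in\Z^k$ within distance $k$ of $\xi_t$. Fix a non-principal ultrafilter on $\N$, and say `for most $t$' to mean for all $t$ in some member of it. Let $c^{\pm}(z)$ be the colour that $z\pm a_t$ has for most $t$.

We claim that every value of $c^+$ is a value of $c^-$. If $c^+(z)=i$, then
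\[
f_i(-\xi_t)=f_i(\xi_t)\geq e^{-|z|-k}
\]
for most $t$. Choose $M$ so that, for every $\xi$, the lattice points at distance more than $M$ from $\xi$ contribute less than $e^{-|z|-k}$ to $f_i(\xi)$. Then for most $t$ there is a $z'$ with $|z'|\leq M+k$ and $c(z'-a_t)=i$. There are only finitely many such $z'$, so one of them has $c^-(z')=i$. This proves the claim.

Let $i$ be the value of $c^+(-a_t)$ for most $t$, and pick $z$ with $c^-(z)=i$. Choose $b_0,b_1,\ldots$ recursively from among the $a_t$ so that
\[
c^+(-b_n)=i,\qquad c(z-b_n)=i,\qquad b_n\neq z,
\]
and, for $n\geq1$, so that $c(b_n-b_{n-1})=i$ and $b_n\neq b_{n-1}$. This is possible because each requirement is met by $a_t$ for most $t$. Then $x_n=z-b_n$ and $y_n=b_{n+1}-b_n$ form the required solution.
\end{proof}

It is natural to hope that Theorem~\ref{main} holds for all subgroups of $\R$. It does not, because there are too few systems. The rigid family of groups used below is classical; see \cite[Sections 88 and 89]{F}. We write $\gc$ for the cardinality of $\R$.

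\begin{theorem}\label{sharp}
There are nonzero subgroups $G$ and $H$ of $\R$ such that $\PR(H)\subseteq\PR(G)$ but $\Hom(H,G)=0$. In particular, $H\not\preceq G$.
\end{theorem}

\begin{proof}
Fix a prime $p$, let $J$ be the ring of $p$-adic integers, and let $T\subseteq J$ be a set of size $\gc$ that is algebraically independent over $\Q$. For $X\subseteq T$, let $G_X$ be the intersection of $J$ with the rational span of $\{1\}\cup X$.

Let $\varphi:G_X\to G_Y$ be a homomorphism. Given $g\in G_X$ and $n\in\N$, we can write $g=k+p^ng'$ with $k\in\Z$ and $g'\in G_X$. Hence $\varphi(g)-g\varphi(1)\in p^nJ$ for every $n$, so $\varphi(g)=g\varphi(1)$. If $\varphi\neq0$, then each $t\in X$ equals $\varphi(t)/\varphi(1)$, and so lies in the field $\Q(Y)$ and hence in $Y$. Thus $\Hom(G_X,G_Y)=0$ unless $X\subseteq Y$.

Splitting $T$ into pairs and choosing one element from each gives $2^{\gc}$ pairwise incomparable subsets. Take $\gc^+$ of them, say $X_\alpha$ for $\alpha<\gc^+$, and let
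\[
K_\alpha=\bigoplus_{\gamma<\alpha}G_{X_\gamma}\qquad(1\leq\alpha<\gc^+).
\]
The sets $\PR(K_\alpha)$ increase with $\alpha$. There are only $\gc$ systems, so $\PR(K_{\alpha+1})=\PR(K_\alpha)$ for some $\alpha$. Put $G=K_\alpha$ and $H=G_{X_\alpha}$. Then $\PR(H)\subseteq\PR(K_{\alpha+1})=\PR(G)$, while $\Hom(H,G)=0$. Both groups are torsion-free of size at most $\gc$, so they embed in $\R$.
\end{proof}

Both groups in this example are uncountable, which leaves one case between Theorems~\ref{main} and~\ref{sharp} that we have not been able to decide.

\begin{question}
If $H$ is countable of infinite rank and $G$ is uncountable, does $\PR(H)\subseteq\PR(G)$ imply that $H\preceq G$?
\end{question}

Finally, the systems used for subrings in \cite{BHLS} have monochromatic solutions in which distinct variables take distinct values. Our solutions of Systems $(*)$ and $(**)$ repeat values, so we have not extended that refinement.

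\begin{question}
Let $G$ and $H$ be countable with $H\not\preceq G$. Is there a system, not partition regular over $G$, that has a monochromatic solution with distinct values in every finite colouring of $H\setminus\{0\}$?
\end{question}

\end{document}
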